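\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\omoduli}[1][g]{\Omega\mathcal{M}_{#1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\res}{\mathfrak{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Prescribed singularities: a short proof]{Abelian differentials with prescribed singularities:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Abelian differential, flat surface, stratum, residue}

\begin{document}

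\begin{abstract}
Gendron and Tahar determined which residues occur in each connected component of each stratum of meromorphic abelian differentials. We give a short proof of their theorem, in all genera and including the two exceptional families on the sphere. By widening a few infinite strips of a flat surface, we compare an arbitrary component directly with the strata of genus zero and one that have a single zero. There the required differentials are read off from flows on graphs. The proof uses no information on the connected components in genus at least two, and no compactification of the strata.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\omega$ be a nonzero meromorphic $1$-form, or \emph{abelian differential}, on a compact Riemann surface of genus $g$. Up to a change of coordinate, its germ at a point is determined by two numbers, the order and the residue. The orders add up to $2g-2$, the residues add up to $0$, and a simple pole cannot have residue $0$. Gendron and Tahar \cite{GT21} settled the converse question.
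\begin{center}
\emph{Which systems of orders and residues obeying these three rules\\ come from a differential?}
\end{center}
Apart from two families on the sphere, all of them do, and they do so in every connected component of the corresponding stratum. This note gives a simpler proof of that result.

\subsection{Definitions and main results}
Let $\mu=(a_1,\dots,a_n;-b_1,\dots,-b_m)$ have sum $2g-2$, where the $a_i$ and $b_j$ are positive integers. The \emph{stratum} $\omoduli(\mu)$ is the moduli space of differentials with labelled zeros of orders $a_i$ and labelled poles of orders $b_j$. Taking residues defines the \emph{residual map} $\res$ from $\omoduli(\mu)$ to
\[
\cR(\mu)=\Big\{r\in\CC^m:\ \sum r_j=0,\ \text{ and } r_j\neq0 \text{ whenever } b_j=1\Big\}.
\]

\begin{thm}[Gendron--Tahar]\label{thm:positive}
If $g\geq1$, then $\res(\cC)=\cR(\mu)$ for every connected component $\cC$ of $\omoduli(\mu)$.
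\end{thm}

For the sphere, define the \emph{degree} of $r\in\cR(\mu)$ by
\[
D=\begin{cases}
\sum (b_j-1) & \text{if } r=0,\\[2pt]
\frac12\sum|\nu_j| & \text{if all poles are simple and } r\in\CC^*\nu \text{ with } \nu\in\ZZ^m \text{ primitive},\\[2pt]
\infty & \text{otherwise.}
\end{cases}
\]

\begin{thm}[Gendron--Tahar]\label{thm:zero}
If $g=0$, then $r\in\cR(\mu)$ is in the image of $\res$ if and only if $a_i<D$ for every $i$.
\end{thm}

Thus the residual map omits exactly the two families of \cite[Th\'eor\`eme~1.2]{GT21}:
\begin{itemize}
\item[i)] the origin, when no pole is simple and some $a_i$ exceeds $\sum b_j-(m+1)$;
\item[ii)] when all poles are simple, the multiples of the primitive integer vectors whose positive entries have sum at most $\max a_i$.
\end{itemize}

\subsection{Relation to other work}
On the sphere, the proof in \cite{GT21} distinguishes non-collinear, collinear and commensurable residues. When the residues vanish, it has separate arguments for two, three and more zeros. In positive genus it relies on the smoothing of twisted differentials \cite{BCGGM} and on two adjacency results from Boissy's classification of components \cite[Propositions~6.1 and~7.1]{Boi}.

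Eremenko \cite{Ere} independently obtained case ii) for real residues. He deduces it from a theorem of Song and Xu \cite{SX} on branched covers, which extends one of Boccara \cite{Boc}. Later papers answer finer questions with heavier tools. Chen and Faraco \cite{CF} prescribe all the periods, treating each type of component in turn. Lee \cite{Lee} classifies the components of the residueless loci. Chen, Mullane, Salter and Tahar \cite{CMST} show that $\res$ is a stratified fibration.

The present proof is shorter for four reasons.
\begin{itemize}
\item One deformation (Proposition~\ref{prop:reduction}) replaces the adjacency and smoothing results, along with the induction on the genus.
\item Ordering the group generated by the residues removes the separate constructions for non-collinear, collinear and commensurable residues.
\item On the sphere, vanishing residues reduce to simple poles by exponentiation.
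\item On the torus, one construction gives residueless differentials in all components.
\end{itemize}

Several ingredients are borrowed. The graphs of Section~\ref{sec:strips} are a form of the strip decompositions of \cite{Boi,HKK} and of the decorated trees of \cite{GT22}. The last step of Proposition~\ref{prop:reduction} is the usual local surgery at a zero \cite{KZ,BCGGM}; a related result on merging poles of quadratic differentials is \cite[Proposition~6.5]{CG}. Lemma~\ref{lem:forest} is the argument of Pakovich and Zvonkin \cite[Section~3]{PZ}, carried from $\ZZ$ to an ordered group. Lemma~\ref{lem:components} is due to Boissy \cite[Section~4]{Boi}. The star of Lemma~\ref{lem:star}, the induction of Lemma~\ref{lem:simple} and the chains of poles of Lemma~\ref{lem:toruszero} streamline constructions of \cite{GT21}. All these statements are proved below. Besides classical facts on surfaces, we quote only (F1) and (F2) of Section~\ref{sec:strips}.

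\subsection{Organization of the paper}
Every $r\in\cR(\mu)$ falls under one of three cases: all poles are simple, or $r=0$, or we are in the \emph{general case}, where $r\neq0$ and some pole is not simple. Section~\ref{sec:tools} builds differentials with one zero from graphs, and transfers their residues to other strata. Section~\ref{sec:sphere} treats the three cases on the sphere. Section~\ref{sec:higher} treats the first two on the torus and deduces Theorem~\ref{thm:positive}.

\subsection{Conventions}
The \emph{residue} at a pole means the period of a small positive loop around it. Both theorems are invariant under scaling, so the factor $2\pi i$ is harmless.

We assume $m\geq2$ and $n\geq1$, the other cases being immediate. Indeed, if $m\leq1$ then $\cR(\mu)$ has at most one point, and on the sphere these cases concern only the forms $\prod(z-z_i)^{a_i}dz$ and $c\,dz/z$.

Given $r$, let $\Lambda\subset\CC$ be the additive group generated by the $r_j$. Components of strata are invariant under $\CC^*$ and $\Lambda$ is countable. After a generic rotation we may therefore assume that \emph{the real part is injective on $\Lambda$}. We order $\Lambda$ totally by the real part.

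For $h\in\{0,1\}$, the stratum of genus $h$ with the same poles as $\mu$ and a single zero is denoted by
\[
\cH_h=\omoduli[h]\Big(2h-2+\sum b_j;\,-b_1,\dots,-b_m\Big).
\]
A zero of order $0$ is a marked regular point.

\section{Toolbox}\label{sec:tools}

\subsection{Strips, half-planes and graphs}\label{sec:strips}
For $\re w>0$, the \emph{strip of period $w$} is $\{0\leq\re z\leq\re w\}$, with marked points $0$ and $w$. A \emph{half-plane} is $\{\re z\geq0\}$ or $\{\re z\leq0\}$, with marked point $0$. Each boundary line is divided by its marked point into an upward and a downward \emph{ray}. We use two standard facts, for which see \cite[Sections~2.2 and~3.3]{Boi} and \cite[Proposition~2.4]{HKK}.
\begin{itemize}
\item[(F1)] Glue finitely many strips and half-planes into a connected translation surface, by pairing all their rays by translations. The result is a compact Riemann surface with finitely many punctures, to which $dz$ extends meromorphically. A puncture surrounded by $K$ half-planes, and any number of ends of strips, is a pole of order $1+K/2$.
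\item[(F2)] After multiplication by a suitable constant of modulus $1$, every differential with at least one zero and one pole arises in this way, the marked points being its zeros.
\end{itemize}
(One recovers Boissy's pieces by cutting the glued surface along the segments $[0,w]$ of the strips and the real half-axes of the half-planes.)

Let $G$ be a directed graph with vertices $1,\dots,m$, possibly with loops and multiple edges. A \emph{flow} $w$ gives each edge $e$ a weight $w_e\in\CC$ with $\re w_e>0$. Its \emph{boundary} $\partial w\in\CC^m$ records, at each vertex, the incoming weight minus the outgoing weight. When $G$ is drawn on an oriented surface, a \emph{corner} is the sector between two consecutive half-edges at a vertex. It is \emph{mixed} if one of them is incoming and the other is outgoing.

\begin{lem}\label{lem:graph}
Let $G$ be drawn on a closed oriented surface $\Sigma$ of genus $h\in\{0,1\}$, with complement an open disc. Suppose that each vertex $j$ has at most $2b_j-2$ mixed corners. Then $\partial w\in\res(\cH_h)$ for every flow $w$ on $G$.
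\end{lem}

\begin{proof}
The number of mixed corners at a vertex is even. So we can give each corner $c$ an integer $k_c\geq0$, odd exactly when $c$ is mixed, such that the $k_c$ around $j$ add up to $2b_j-2$.

Thicken each edge $e$ to a strip of period $w_e$, of which $e$ is the middle line directed upward. In each corner $c$ two rays face each other. Join them by a chain of $k_c$ half-planes glued ray to ray, or glue them directly if $k_c=0$. These two rays have opposite directions exactly when $c$ is mixed, and the two rays of a half-plane have opposite directions. The parity of $k_c$ therefore allows all the gluings to be translations.

The halves of strips and the half-planes met along the boundary of $\Sigma\setminus G$ form one cycle around a single marked point, and fill an open disc. So the glued surface is $\Sigma$ minus the vertices, and it has one marked point. By (F1), the vertex $j$ is a pole of order $b_j$. The segments $[0,w_e]$ of the strips ending or starting at $j$ form a loop around this pole, of period $(\partial w)_j$.
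\end{proof}

\subsection{Widening strips}
The next proposition is our only means of reaching an arbitrary component. The idea is that, once suitable strips are very wide, all the zeros and all but $h$ of the handles look from afar like a single zero.

\begin{prop}\label{prop:reduction}
Let $\cC$ be a connected component of $\omoduli(\mu)$, and let $h\in\{0,1\}$ with $h\leq g$. There is a connected component $\cC'$ of $\cH_h$ such that $\res(\cC')\subset\res(\cC)$.
\end{prop}

\begin{proof}
\emph{Choosing the strips.} By (F2), some $X\in\cC$ is glued from strips and half-planes. The middle lines of the strips are the edges of a graph $G\subset X$ whose vertices are the poles. As in the previous proof, its faces are discs, one around each zero. Hence $G$ is connected and its cycles generate $H_1(X,\ZZ)$.

Let $T$ be a spanning tree of $G$. If $h=0$, put $H=T$. Suppose $h=1$. Each edge outside $T$ closes a cycle with $T$, and these cycles generate $H_1(X,\ZZ)$. So two of them have nonzero intersection number, and we let $H$ be the union of $T$ and the two corresponding edges. A regular neighbourhood of $H$ is a disc if $h=0$, and a disc with two interlaced bands if $h=1$. It has genus $h$ and one boundary circle. Thus $X\setminus H$ is connected, has genus $g-h$, and has one end.

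\emph{Widening them.} Cut $X$ along the edges of $H$. Inserting a vertical band of width $2L$ in each cut gives a path $(X_L)_{L\geq0}$ in $\cC$. Attaching instead a half-plane to each side of each cut gives a translation surface $Y$ homeomorphic to $X\setminus H$, in which each strip of $H$ has become two half-planes.

By (F1), $Y$ is a differential with a single pole. The residue there vanishes, so the differential has a meromorphic primitive near the pole. It can therefore be written $d(u^k)$, with $k\geq1$, in a coordinate neighbourhood $\{|u|\geq R\}$ of the pole $u=\infty$. The complement $Y_0$ of $\{|u|>R\}$ has genus $g-h$ and one boundary circle, and it contains all the zeros.

Being compact, $Y_0$ enters the added half-planes only to a bounded depth. Fix $L$ larger than this depth. Then a neighbourhood of $Y_0$ is also a part of $X_L$. In $X_L$, replace $Y_0$ by the disc $\{|u|\leq R\}$ with the form $d(u^k)$. This gives a differential $Z_0\in\cH_h$, and we let $\cC'$ be its component.

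\emph{Going back.} Let $(Z_t)_{0\leq t\leq1}$ be any path in $\cC'$ starting at $Z_0$. Near its zero, $Z_t$ is given by $d(u_t^k)$ in a coordinate $u_t$, which we choose continuously in $t$ with $u_0=u$. For small $\varepsilon>0$, the disc $\{|u_t|\leq\varepsilon R\}$ lies in this chart for all $t$. Replace it by $Y_0$, with its form multiplied by $\varepsilon^k$, gluing by $u_t=\varepsilon u$. The result $X(t,\varepsilon)\in\omoduli(\mu)$ depends continuously on $(t,\varepsilon)$ and has the same residues as $Z_t$. For $t=0$ it is defined for all $\varepsilon\in(0,1]$, and $X(0,1)=X_L$. Hence $X(1,\varepsilon)$ lies in $\cC$, and $\res(Z_1)\in\res(\cC)$.
\end{proof}

A differential on the sphere is given, up to a scalar, by an arbitrary configuration of distinct zeros and poles. So strata of genus zero are nonempty and connected, and the case $h=0$ reads as follows.

\begin{cor}\label{cor:sphere}
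For every $g\geq0$ and every component $\cC$ of $\omoduli(\mu)$, we have $\res(\cH_0)\subset\res(\cC)$.
\end{cor}

\section{Differentials on the Riemann sphere}\label{sec:sphere}

In this section we prove Theorem~\ref{thm:zero}. We first check that the condition is necessary. Let $\omega$ have residues $r$, of finite degree $D$. Put $f=\int\omega$ if $r=0$, and $f=\exp\big(\frac{2\pi i}{c}\int\omega\big)$ if the poles are simple and $r=c\nu$. In both cases $f$ is a rational function of degree $D$. Its local degree at a zero of $\omega$ of order $a_i$ is $a_i+1$, so $a_i<D$.

We now prove sufficiency in each of the three cases.

\subsection{The general case}
By Corollary~\ref{cor:sphere}, the following lemma is enough.

\begin{lem}\label{lem:star}
If $r\neq0$ and some pole is not simple, then $r\in\res(\cH_0)$.
\end{lem}

\begin{proof}
Say $b_1\geq2$. For each $j\neq1$, draw an edge $1\to j$ of weight $r_j$ if $r_j>0$, and an edge $j\to1$ of weight $-r_j$ if $r_j<0$. There is at least one edge, since $r\neq0$ has sum zero. Subdivide it by the vertices $j\neq1$ with $r_j=0$, keeping its direction and weight. This gives a tree with a flow of boundary $r$.

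Draw the tree on the sphere so that the incoming edges at the vertex $1$ are consecutive. Every vertex has at most two mixed corners. The simple poles are leaves and have none. So Lemma~\ref{lem:graph} applies.
\end{proof}

\subsection{All poles are simple}
Here no $r_j$ vanishes. Call $j$ a \emph{source} if $r_j<0$ and a \emph{sink} if $r_j>0$. A \emph{transport forest} is a forest on $\{1,\dots,m\}$ whose edges go from sources to sinks, together with a flow of boundary $r$ whose weights lie in $\Lambda$. Each of its components contains an edge.

\begin{lem}\label{lem:forest}
Transport forests exist. If $D\geq m-1$, one of them is a tree.
\end{lem}

\begin{proof}
Choose $j$ with $|\re r_j|$ minimal, and join it to a vertex $l$ of the opposite sign by an edge of weight $\pm r_j$. Discard $j$ and replace $r_l$ by $r_l+r_j$. This number either has the sign of $r_l$ or vanishes, in which case we discard $l$ too. By induction on $m$ we obtain a transport forest.

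Take one with as many edges as possible, and suppose it is disconnected. Let $x\to y$ and $x'\to y'$ be edges in different components, of weights $\lambda\leq\lambda'$. If $\lambda<\lambda'$, replace them by the three edges
\[
x\xrightarrow{\ \lambda\ }y',\qquad x'\xrightarrow{\ \lambda\ }y,\qquad x'\xrightarrow{\ \lambda'-\lambda\ }y'.
\]
The boundary is unchanged. The first tree has been cut in two, and each part has been attached to the second tree by one edge. So this is a transport forest with one more edge, a contradiction.

Edges in different components therefore have equal weights, and so all edges have the same weight $\lambda$. Then $\Lambda=\lambda\ZZ$, the integer vector $r/\lambda$ is primitive, and $|r_j/\lambda|$ is the valence of $j$. Hence $D$ is the number of edges, which is at most $m-2$.
\end{proof}

\begin{lem}\label{lem:simple}
If $g=0$, all poles are simple and $a_i<D$ for every $i$, then $r\in\res(\omoduli[0](\mu))$.
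\end{lem}

\begin{proof}
If $D\geq m-1$, draw the tree of Lemma~\ref{lem:forest} on the sphere. It has no mixed corner, so Lemma~\ref{lem:graph} and Corollary~\ref{cor:sphere} give the result. Since $\sum a_i=m-2$, this includes the case $n=1$.

We proceed by induction on $n$, and assume $n\geq2$ and $D\leq m-2$. Rescale $r$ to be a primitive integer vector. As $\sum|r_j|=2D<2m$, some entry $r_l$ equals $\pm1$. Let $a_n$ be the smallest order of a zero, so that $m-1\geq2a_n+1$. Among the $m-1$ indices other than $l$, there is then a set $J$ of $a_n+1$ indices whose residues have the same sign. Let $\sigma$ be the sum of these residues.

Replace the entries indexed by $J$ with the single entry $\sigma$. The new vector still contains $r_l$, so it is primitive and its degree is still $D$. By induction it is realized on a sphere with zeros of orders $a_1,\dots,a_{n-1}$. By Lemma~\ref{lem:graph} applied to a star, the vector $((r_j)_{j\in J},-\sigma)$ is realized on a second sphere, with simple poles and one zero of order $a_n$.

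The poles of residues $\sigma$ and $-\sigma$ have half-infinite cylinders as neighbourhoods. Truncate both along closed geodesics, and glue the two boundary circles by a translation. The result is a sphere with zeros of orders $a_1,\dots,a_n$ and residues $r$.
\end{proof}

\subsection{All residues vanish}
Let $r=0$ and suppose that $a_i<D=\sum(b_j-1)$ for all $i$. The vector
\[
\nu=(1-b_1,\dots,1-b_m,\underbrace{1,\dots,1}_{D})
\]
is primitive, has sum zero, and has $\sum b_j=\sum a_i+2$ entries. As a vector of residues at simple poles it has degree $D$. Lemma~\ref{lem:simple} gives a differential $\eta$ on the sphere with zeros of orders $a_i$ and simple poles of residues $\nu$. The rational function $f=\exp(2\pi i\int\eta)$ has poles of orders $b_j-1$, and its zeros are simple. So $df=2\pi if\eta$ has poles of orders $b_j$, no residues, and the same zeros as $\eta$. This completes the proof of Theorem~\ref{thm:zero}. \qed

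\section{Differentials on surfaces of higher genus}\label{sec:higher}

The general case of Theorem~\ref{thm:positive} will follow from the sphere. We first treat the other two cases in $\cH_1$.

\subsection{Differentials in genus one}
Put $d=\gcd(b_1,\dots,b_m)$. Write an element of $\cH_1$ as $\omega=f\,dz$ on $E=\CC/(\ZZ+\tau\ZZ)$. The periods of $\frac1{2\pi i}\,df/f$ form a subgroup $\rho\ZZ$ of $\ZZ$. The integer $\rho>0$ is the \emph{rotation number} of $\omega$. It is constant on each component of $\cH_1$, since these periods are integers that vary continuously.

Let $\alpha,\beta$ be smooth simple loops that avoid the singularities and form a basis of $H_1(E,\ZZ)$. Let $2\pi\ind\alpha$ be the total turning of $\alpha$ in the flat metric of $\omega$. Its total turning for $dz$ is zero, because it is isotopic in $E$ to a straight loop. So $\ind\alpha$ is the period of $\frac1{2\pi i}\,df/f$ along $\alpha$, and likewise for $\beta$. The periods around the singularities generate $d\ZZ$. Therefore
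\begin{equation}\label{eq:rotation}
\rho=\gcd(d,\ind\alpha,\ind\beta).
\end{equation}

\begin{lem}\label{lem:components}
The number of components of $\cH_1$ is at most the number of positive divisors of~$d$.
\end{lem}

\begin{proof}
Put the zero at the origin of $E$. By Abel's theorem, distinct nonzero points $x_1,\dots,x_m$ are the poles of such a differential exactly when $y=\sum(b_j/d)x_j$ satisfies $d\cdot y=0$. They determine the differential up to a scalar. The group $\mathrm{SL}_2(\ZZ)$ is transitive on torsion points of a given order, so we can choose $\tau$ such that $y=1/\delta$ for a divisor $\delta$ of $d$.

Fix $\delta$. Since the vector $(b_j/d)_j$ is primitive, the solutions $(\tau,x)$ of $\sum(b_j/d)x_j=1/\delta$ form a family over the upper half-plane with fibres $E^{m-1}$. This is a connected complex manifold. Removing the analytic subset where two of the points $0,x_1,\dots,x_m$ coincide leaves it connected or empty. So each $\delta$ accounts for at most one component.
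\end{proof}

\begin{lem}\label{lem:torussimple}
If all poles are simple, then $\cH_1$ is connected and $\res(\cH_1)=\cR(\mu)$.
\end{lem}

\begin{proof}
Connectedness follows from Lemma~\ref{lem:components}, as $d=1$. Given $r$, take a transport forest, index its components by $i\in\ZZ/q\ZZ$, and choose an edge $x_i\to y_i$ in each. Decrease the weights of these edges by a small $\varepsilon>0$, and add edges $x_i\to y_{i+1}$ of weight $\varepsilon$. The graph is now connected and has a single cycle, which contains the new edges. Split one new edge into two parallel edges of weight $\varepsilon/2$. The boundary of the flow is still $r$.

The resulting graph consists of three paths with common endpoints, with trees attached. Draw the three paths on the torus as the boundary of a hexagon with opposite sides identified, and draw the trees inside the hexagon. The complement is a disc. All edges go from sources to sinks, so no corner is mixed and Lemma~\ref{lem:graph} applies.
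\end{proof}

\begin{lem}\label{lem:toruszero}
If no pole is simple, then every component of $\cH_1$ contains a differential whose residues all vanish.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:components}, it suffices to find such a differential of rotation number $\rho$ for each divisor $\rho$ of $d$.

Take an oriented horizontal loop $\alpha$ and an oriented vertical loop $\beta$ on the square torus. Stretch their crossing into an arc $I$, possibly reduced to a point, along which both run in the same direction. Place the vertices $1,\dots,m$ on $\alpha\cup\beta$ so that the ends of $I$ are vertices. We get a directed graph whose complement is a disc. The weights $2$ on $I$ and $1$ elsewhere form a flow with boundary $0$.

Each vertex $j$ has exactly two mixed corners, one to the left and one to the right of the loops through it. Choose integers $1\leq t_j\leq b_j-1$. In the construction of Lemma~\ref{lem:graph}, put $2t_j-1$ half-planes in the left mixed corner, $2(b_j-t_j)-1$ in the right one, and none in the other corners. This gives a differential in $\cH_1$ without residues.

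Push $\alpha$ and $\beta$ off the poles, to the left. Near the pole $j$, a loop that was going up a strip makes a quarter turn. It then makes a half turn in each of the $2t_j-1$ half-planes, crossing horizontally any strip on its way. A last quarter turn takes it up the next strip. All these turns are to the left, and they add up to $2\pi t_j$. By \eqref{eq:rotation}, the rotation number is
\[
\gcd\Big(d,\ \sum_{j\in\alpha}t_j,\ \sum_{j\in\beta}t_j\Big).
\]

To obtain a divisor $\rho<d$, let $I$ be a point, put all the other vertices on $\beta$, and take every $t_j$ equal to $\rho$. The two sums are $\rho$ and $m\rho$.

To obtain $\rho=d$, make the graph bipartite. If $m$ is even, put all the vertices on $I$. If $m$ is odd, put $m-2$ of them on $I$ and one more on each loop. Take $t_j=1$ on one colour class and $t_j=b_j-1$ on the other. Along each loop the $t_j$ alternate between $1$ and $-1$ modulo $d$, so both sums are divisible by $d$.
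\end{proof}

\subsection{Differentials in arbitrary positive genus}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $\cC$ be a component of $\omoduli(\mu)$ with $g\geq1$, and let $r\in\cR(\mu)$. In the general case, $r\in\res(\cH_0)\subset\res(\cC)$ by Lemma~\ref{lem:star} and Corollary~\ref{cor:sphere}. If all poles are simple or if $r=0$, then $r$ is attained on every component of $\cH_1$, by Lemma~\ref{lem:torussimple} or Lemma~\ref{lem:toruszero}. Proposition~\ref{prop:reduction} with $h=1$ gives $r\in\res(\cC)$.
\end{proof}

\begin{thebibliography}{BCGGM}

\bibitem[BCGGM]{BCGGM}
M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and M.~M\"oller, \emph{Compactification of strata of Abelian differentials}, Duke Math. J. 167 (2018), 2347--2416.

\bibitem[Boc]{Boc}
G.~Boccara, \emph{Cycles comme produit de deux permutations de classes donn\'ees}, Discrete Math. 38 (1982), 129--142.

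\bibitem[Boi]{Boi}
C.~Boissy, \emph{Connected components of the strata of the moduli space of meromorphic differentials}, Comment. Math. Helv. 90 (2015), 255--286; arXiv:1211.4951.

\bibitem[CF]{CF}
D.~Chen and G.~Faraco, \emph{Period realization of meromorphic differentials with prescribed invariants}, arXiv:2212.05754.

\bibitem[CG]{CG}
D.~Chen and Q.~Gendron, \emph{Towards a classification of connected components of the strata of $k$-differentials}, arXiv:2101.01650.

\bibitem[CMST]{CMST}
D.~Chen, S.~Mullane, N.~Salter and G.~Tahar, \emph{The residual map as a stratified fibration over the resonance arrangement}, arXiv:2611.07499.

\bibitem[Ere]{Ere}
A.~Eremenko, \emph{Co-axial monodromy}, arXiv:1706.04608.

\bibitem[GT21]{GT21}
Q.~Gendron and G.~Tahar, \emph{Diff\'erentielles ab\'eliennes \`a singularit\'es prescrites}, J. \'Ec. polytech. Math. 8 (2021), 1397--1428; arXiv:2103.03165.

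\bibitem[GT22]{GT22}
Q.~Gendron and G.~Tahar, \emph{Isoresidual fibration and resonance arrangements}, Lett. Math. Phys. 112 (2022); arXiv:2007.14872.

\bibitem[HKK]{HKK}
F.~Haiden, L.~Katzarkov and M.~Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES 126 (2017), 247--318; numbering as in arXiv:1409.8611.

\bibitem[KZ]{KZ}
M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003), 631--678.

\bibitem[Lee]{Lee}
M.~Lee, \emph{Connected components of strata of residueless meromorphic differentials}, arXiv:2310.07775.

\bibitem[PZ]{PZ}
F.~Pakovich and A.~K.~Zvonkin, \emph{Minimum degree of the difference of two polynomials over $\mathbf{Q}$, and weighted plane trees}, Selecta Math. 20 (2014), 1003--1065; arXiv:1306.4141.

\bibitem[SX]{SX}
J.~Song and B.~Xu, \emph{On rational functions with more than three branch points}, arXiv:1510.06291.

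\end{thebibliography}

\end{document}
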